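\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\renewcommand{\d}{\mathrm{d}}

\begin{document}
\title{A short proof of an anisotropic regularity condition for the 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kukavica and O\.za\'nski proved that a suitable weak solution of the 3D Navier-Stokes equations is regular if the norm of $\p_3u$ in $L^{2p/(2p-3)}(I;L^p(\RR^3))$ is $O(|\log|I||^{-\alpha})$ on short time intervals $I$, for some $\alpha>1$ and $p\in(3/2,\infty)$. We give a short proof of this theorem that treats all $p$ at once. It rests on a single estimate for the vertical energy flux in a slab, and it uses neither partial regularity theory nor any earlier regularity criterion involving $\p_3u$.
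\end{abstract}

\section{Introduction}
This note concerns Leray-Hopf weak solutions of the Navier-Stokes equations
\begin{equation}\label{NSE}
\begin{split}
u_t-\Delta u+u\cdot\na u+\na\pi&=0,\\
\operatorname{div}u&=0
\end{split}
\end{equation}
in $\RR^3$. Its purpose is to give a short proof of the following theorem of Kukavica and O\.za\'nski~\cite{KO}.

\begin{thm}\label{thm_main}
Let $p\in(3/2,\infty)$, $q=2p/(2p-3)$, and $\alpha>1$. Let $u$ be a Leray-Hopf weak solution of \eqref{NSE} on $\RR^3\times(-1,1)$, and assume that there is a constant $A$ such that
\begin{equation}\label{hyp}
\|\p_3u\|_{L^q(I;L^p)}\leq A\left(\frac{-1}{\log|I|}\right)^{\alpha}
\end{equation}
for all intervals $I\subset(-1,0)$ with $|I|<\frac12$. Then $u$ is regular on $\RR^3\times(-1,0]$.
\end{thm}

Function spaces are over $\RR^3$ unless another domain is shown. In \cite{KO} the solution is also assumed to be suitable, which we do not need.

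Conditions of this kind descend from the criterion $\na u\in L^q_tL^p_x$, $2/q+3/p=2$, of Beir\~ao da Veiga~\cite{B}. Kukavica and Ziane~\cite{KZ} showed that $\na u$ can be replaced by $\p_3u$ when $9/4\leq p\leq3$, and after several extensions Chen, Fang, and Zhang~\cite{CFZ} reached the range $3/2<p\leq6$. Theorem~\ref{thm_main} covers every finite $p>3/2$ at the cost of a logarithm. Chen, Le, and Qian~\cite{CLQ} covered the same range with the Lorentz space $L^{q,1}$ in time.

The proof in \cite{KO} follows Chae and Wolf~\cite{CW} and Wang, Wu, and Zhang~\cite{WWZ} in testing the local energy inequality with a one-dimensional heat kernel. The pressure is decomposed along a nested family of slabs, and the interactions between pairs of scales are summed with a discrete Gronwall inequality. Regularity then follows from a compactness argument, the Caffarelli-Kohn-Nirenberg theorem~\cite{CKN}, and the local criterion of \cite{KRZ}.

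The work closest to ours is that of Chen, Chen, and Zhang~\cite{CCZ}. They prove that $\p_3u\in L^q_tL^p_x$ suffices for all $3/2<p\leq\infty$, which is stronger than Theorem~\ref{thm_main}. For $p\leq3$ they invoke \cite{CFZ}. For $p>3$ they first bound the kinetic energy on horizontal planes, and then conclude with a weighted enstrophy estimate. The first step is the main one. It requires a trace inequality for $\p_3u_3$, pressure estimates on individual planes, and an auxiliary energy built from a time-dependent truncation of $u_3$.

We use the same two steps as \cite{CCZ}, and the second of them (Lemma~\ref{lem_enstrophy}) is due to those authors. Our contribution is a much shorter proof of the first step under \eqref{hyp}, valid for all $p\in(3/2,\infty)$ (Proposition~\ref{prop_flux} and Corollary~\ref{cor_planes}). We keep the heat kernel and the dyadic summation of \cite{CW,WWZ,KO}, but we take the supremum of the energy \emph{and} the weighted dissipation over \emph{all} planes. Then all slabs of a given width obey the same energy bound, so the pressure can be estimated one scale at a time. There are no interactions between scales, and the sum over scales is simply absorbed into the left-hand side. None of the three devices of \cite{CCZ} listed above is needed, nor is the result of \cite{CFZ}. The absorption uses $\sum_kk^{-\alpha}<\infty$, so our argument does not recover the logarithm-free theorem of \cite{CCZ}.

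\section{Proof of Theorem~\ref{thm_main}}
We first list the classical facts that we use. A Leray-Hopf weak solution is a weakly continuous, divergence-free distributional solution $u\in L^\infty((-1,1);L^2)\cap L^2((-1,1);H^1)$ such that
\begin{equation}\label{energy}
\|u(t)\|_{L^2}^2+2\int_s^t\|\na u\|_{L^2}^2\leq\|u(s)\|_{L^2}^2\qquad\text{for all }t\in(s,1)
\end{equation}
holds for almost every $s\in(-1,1)$. We call $u$ \emph{smooth} on a time interval $I$ if $u\in C^\infty(I;H^k)$ for every $k$. Local existence, smoothing, and weak-strong uniqueness (\cite{L}, see also \cite[Chapters 6--8]{RRS}) give the following.
\begin{itemize}
\item[(L)] If $u(s)\in H^1$ and \eqref{energy} holds, then $u$ is smooth on $(s,T)$ for some $T\in(s,1]$, and either $T=1$ or $\|\na u(t)\|_{L^2}\to\infty$ as $t\to T^-$.
\end{itemize}
The pressure of a smooth solution is $\pi=R_{ij}(u_iu_j)$, where $R_{ij}:=(-\Delta)^{-1}\p_i\p_j$ and repeated indices are summed. The operator $R_{ij}$ is bounded on $L^b$ for $1<b<\infty$, and away from the origin its kernel is bounded by $C|x|^{-3}$; see \cite[Chapters II--III]{S}.

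We write $x=(x_h,x_3)$, $u_h=(u_1,u_2)$, and $\na_h=(\p_1,\p_2)$. A \emph{slab of width $r$} is a set $\RR^2\times(z,z+r)$ with $z\in\RR$. Primes denote conjugate exponents, and implicit constants depend only on the Lebesgue exponents involved. We set
\begin{equation}\label{exponents}
\ell:=2p'\in(2,6),\qquad m:=\frac{4p}3>2,\qquad\text{so that}\qquad\frac1p+\frac2\ell=\frac1q+\frac2m=1.
\end{equation}
The vertical derivative of the vertical energy flux is denoted by
\[
F:=\p_3\bigl((|u|^2+2\pi)u_3\bigr).
\]
Our main estimate bounds $F$ linearly in terms of the energy in slabs.

\begin{prop}\label{prop_flux}
Let $u$ be a smooth solution of \eqref{NSE} on an interval $I$ with $|I|\leq r^2$. Suppose that
\begin{equation}\label{slab_energy}
\sup_{t\in I}\int_S|u(t)|^2+\int_I\int_S|\na u|^2\leq Kr
\end{equation}
for every slab $S$ of width $r$. Then, for every such slab,
\[
\int_I\int_S|F|\lec Kr\,\|\p_3u\|_{L^q(I;L^p)}.
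\]
\end{prop}

\begin{proof}
Since $2/q+3/p=2$, the rescaling $u\mapsto ru(rx,r^2t)$ reduces the claim to $r=1$. Let
\[
B:=\|\p_3u\|_{L^q(I;L^p)},\qquad[f]_{a,b}:=\sup_S\|f\|_{L^a(I;L^b(S))},
\]
where the supremum is over all slabs of width $1$. For $2\leq b\leq\ell$, the Gagliardo-Nirenberg inequality in such a slab gives $\|u\|_{L^b(S)}^m\lec\|u\|_{L^2(S)}^{m-2}\|u\|_{H^1(S)}^2$. Integrating over $I$ and using \eqref{slab_energy}, we get
\begin{equation}\label{u_bound}
[u]_{m,b}\lec K^{1/2},\qquad2\leq b\leq\ell.
\end{equation}

For the pressure we use the standard splitting into near and far parts (cf.~\cite{CKN,CW}), in the form
\begin{equation}\label{riesz}
[R_{ij}f]_{a,b}\lec[f]_{a,b}+[f]_{a,c},\qquad1\leq a<\infty,\quad1\leq c<b<\infty,
\end{equation}
where $f(t)\in L^1\cap L^\infty$. To prove \eqref{riesz}, fix $S$, and for $k\in\ZZ$ let $f_k$ be the product of $f$ with the indicator function of $S+(0,0,k)$. For $|k|\leq1$ we use $\|R_{ij}f_k\|_{L^b}\lec\|f_k\|_{L^b}$. For $|k|\geq2$ we have
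\[
|R_{ij}f_k|\lec h_k*|f_k|\quad\text{in }S,\qquad\text{where }h_k(x):=|x|^{-3}\,\mathbf 1_{\{|x_3+k|<1\}}.
\]
Define $\rho\in(1,\infty)$ by $1/\rho=1+1/b-1/c$. Integrating first in $x_h$ shows that $\|h_k\|_{L^\rho}\lec|k|^{2/\rho-3}$, so Young's convolution inequality yields
\[
\|R_{ij}f\|_{L^b(S)}\lec\sum_{|k|\leq1}\|f_k\|_{L^b}+\sum_{|k|\geq2}|k|^{2/\rho-3}\|f_k\|_{L^c}.
\]
Since $2/\rho-3<-1$, taking the $L^a(I)$ norm proves \eqref{riesz}.

Applying \eqref{riesz} to $\pi=R_{ij}(u_iu_j)$ with $c=1$, and then \eqref{u_bound}, gives
\[
[\pi]_{m/2,\ell/2}\lec[u]_{m,\ell}^2+[u]_{m,2}^2\lec K.
\]
For $\p_3\pi=2R_{ij}(u_i\p_3u_j)$ we let $\beta:=\max\{2,p'\}\in[2,\ell)$ and take $1/c=1/p+1/\beta$. By \eqref{exponents} we have $1/m'=1/q+1/m$ and $1/\ell'=1/p+1/\ell$, so that $1\leq c<\ell'$. Thus \eqref{riesz}, H\"older's inequality, and \eqref{u_bound} give
\[
[\p_3\pi]_{m',\ell'}\lec B\bigl([u]_{m,\ell}+[u]_{m,\beta}\bigr)\lec BK^{1/2}.
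\]
Finally, $|F|\lec|\p_3u|\,(|u|^2+|\pi|)+|\p_3\pi|\,|u|$, and so
\[
\int_I\int_S|F|\lec B\bigl([u]_{m,\ell}^2+[\pi]_{m/2,\ell/2}\bigr)+[\p_3\pi]_{m',\ell'}[u]_{m,\ell}\lec BK.\qedhere
\]
\end{proof}

Summing this estimate over dyadic scales controls the energy on horizontal planes,
\[
e(z,t):=\int_{\RR^2}|u(x_h,z,t)|^2\,\d x_h.
\]

\begin{corollary}\label{cor_planes}
Let $u$ satisfy \eqref{hyp} and be a smooth solution of \eqref{NSE} on $(s,T)\subset(-1,0)$. Then $e$ is bounded on $\RR\times[t_0,T)$ for some $t_0\in(s,T)$.
\end{corollary}

\begin{proof}
Let $r_k:=2^{-k}$ and $t_0:=T-r_n^2$, where $n\geq1$ is large enough that $t_0>s$ and will be fixed below. We integrate the identity
\[
(\p_t-\Delta)|u|^2+2|\na u|^2=-\operatorname{div}\bigl((|u|^2+2\pi)u\bigr)
\]
over the plane $\{x_3=z\}$ to obtain
\[
(\p_t-\p_z^2)e+2\int_{\RR^2}|\na u|^2\,\d x_h=-\int_{\RR^2}F\,\d x_h.
\]
By the trace inequality, $e$ and all terms of this equation are bounded on $\RR\times[t_0,t_1]$ for each $t_1\in(t_0,T)$. Let $\Phi(z,t)$ be the one-dimensional heat kernel, and set
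\[
E(z,t):=e(z,t)+2\int_{t_0}^t\int_{\RR^3}|\na u(x,\tau)|^2\,\Phi(z-x_3,t-\tau)\,\d x\,\d\tau.
\]
Duhamel's formula gives
\begin{equation}\label{duhamel}
E(z,t)\leq K_0+\int_{t_0}^t\int_{\RR^3}|F(x,\tau)|\,\Phi(z-x_3,t-\tau)\,\d x\,\d\tau,\qquad K_0:=\sup_{\RR}e(\cdot,t_0).
\end{equation}
Fix $t_1\in(t_0,T)$, and let $K<\infty$ be the supremum of $E$ over $\RR\times[t_0,t_1]$.

Given $t\in(t_0,t_1]$, we partition $(t_0,t)$ into the intervals $I_k:=(t-r_k^2,t-r_{k+1}^2]\cap(t_0,t)$, $k\geq n$, discarding the empty ones. For $\tau\in I_k$ and $y\in\RR$,
\begin{equation}\label{kernel}
r_k^{-1}\exp(-y^2/r_k^2)\lec\Phi(y,t-\tau)\lec r_k^{-1}\exp\bigl(-y^2/(4r_k^2)\bigr).
\end{equation}
Let $S=\RR^2\times(y,y+r_k)$ be any slab of width $r_k$. The inequality $e\leq K$ and the lower bound in \eqref{kernel} give
\[
\sup_{\tau\in I_k}\int_S|u(\tau)|^2+\int_{I_k}\int_S|\na u|^2\lec r_kK+r_kE(y,t)\lec r_kK.
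\]
Hence Proposition~\ref{prop_flux} applies, and together with \eqref{hyp} it shows that
\[
\int_{I_k}\int_S|F|\lec r_kKAk^{-\alpha}.
\]
We now use the upper bound in \eqref{kernel} on each of the regions $jr_k<|x_3-z|<(j+1)r_k$, $j\geq0$. Each region consists of two slabs of width $r_k$, and so
\[
\int_{I_k}\int_{\RR^3}|F|\,\Phi(z-x_3,t-\tau)\,\d x\,\d\tau\lec KAk^{-\alpha}\sum_{j\geq0}\exp(-j^2/4)\lec KAk^{-\alpha}.
\]
Summing over $k\geq n$ and taking the supremum over $(z,t)$ in \eqref{duhamel}, we arrive at
\[
K\leq K_0+C_pAK\sum_{k\geq n}k^{-\alpha}.
\]
Since $\alpha>1$, we can fix $n$, independently of $t_1$, so that $C_pA\sum_{k\geq n}k^{-\alpha}\leq\frac12$. Then $K\leq2K_0$, and letting $t_1\to T$ proves the claim.
\end{proof}

The theorem follows from this bound and a continuation argument.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Almost every $s\in(-1,0)$ satisfies the assumptions of (L). Take such an $s$ and the corresponding $T$, and suppose that $T\leq0$. By Corollary~\ref{cor_planes}, $e$ is bounded on $\RR\times[t_0,T)$ for some $t_0\in(s,T)$. Also, $\p_3u\in L^q((-1,0);L^p)$, by \eqref{hyp} applied to three intervals of length $\frac13$. Lemma~\ref{lem_enstrophy} below then shows that $\|\na u(t)\|_{L^2}$ stays bounded as $t\to T^-$, which contradicts (L). Hence $T>0$, and $u$ is smooth on $(s,0]$. Since $s$ can be taken arbitrarily close to $-1$, the theorem follows.
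\end{proof}

The remaining lemma is the argument of \cite[Section~4]{CCZ}, which we give in full. We derive the estimate for $\na u_h$ from the equations for $\omega_3:=\p_1u_2-\p_2u_1$ and $\p_3u$, the pair used in \cite{CFZ}, so that no pressure term has to be estimated.

\begin{lemma}[Conditional enstrophy bound]\label{lem_enstrophy}
Let $u$ be a smooth solution of \eqref{NSE} on $[t_0,T)$. If $\p_3u\in L^q((t_0,T);L^p)$ and $e\leq M$ on $\RR\times[t_0,T)$, then $\|\na u(t)\|_{L^2}$ is bounded on $[t_0,T)$.
\end{lemma}

\begin{proof}
We write $\|\cdot\|$ for the $L^2(\RR^3)$ norm and set $J:=\int_{\RR^3}|\p_3u|\,|\na u|^2$. From \eqref{NSE} we have
\[
\begin{split}
(\p_t-\Delta+u\cdot\na)\,\omega_3&=\omega_3\,\p_3u_3+\p_3u_1\,\p_2u_3-\p_3u_2\,\p_1u_3,\\
(\p_t-\Delta+u\cdot\na)\,\p_3u+\na\p_3\pi&=-\p_3u\cdot\na u,
\end{split}
\]
and both right-hand sides are bounded by $C|\p_3u|\,|\na u|$. The two-dimensional div-curl identity $\|\na_hu_h\|^2=\|\omega_3\|^2+\|\p_1u_1+\p_2u_2\|^2$ and incompressibility give
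\[
\|\na u_h\|^2=\|\omega_3\|^2+\|\p_3u\|^2,\qquad\text{and likewise}\qquad\|\na^2u_h\|^2=\|\na\omega_3\|^2+\|\na\p_3u\|^2.
\]
Testing the two equations with $\omega_3$ and $\p_3u$, respectively, and adding, we therefore obtain
\begin{equation}\label{horizontal}
\frac{\d}{\d t}\|\na u_h\|^2+2\|\na^2u_h\|^2\lec J.
\end{equation}

Next, testing \eqref{NSE} with $-\Delta u$ gives
\[
\frac12\frac{\d}{\d t}\|\na u\|^2+\|\na^2u\|^2=-\int_{\RR^3}\p_ku_i\,\p_iu_j\,\p_ku_j\lec J+\int_{\RR^3}|\na_hu_h|\,|\na_hu|^2,
\]
because each term with $i=3$ or $k=3$ contains a component of $\p_3u$. On each horizontal plane we use H\"older's inequality, Ladyzhenskaya's inequality, and $\|\na_hf\|_{L^2(\RR^2)}^2\leq\|f\|_{L^2(\RR^2)}\|\na_h^2f\|_{L^2(\RR^2)}$ to get
\[
\begin{split}
\int_{\RR^2}|\na_hu_h|\,|\na_hu|^2&\lec\|\na_hu_h\|_{L^2(\RR^2)}\|\na_hu\|_{L^2(\RR^2)}\|\na_h^2u\|_{L^2(\RR^2)}\\
&\leq M^{1/2}\|\na_h^2u_h\|_{L^2(\RR^2)}^{1/2}\|\na_h^2u\|_{L^2(\RR^2)}^{3/2}.
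\end{split}
\]
Young's inequality and integration in $x_3$ then yield
\begin{equation}\label{full}
\frac{\d}{\d t}\|\na u\|^2+\|\na^2u\|^2\leq CJ+C_0M^2\|\na^2u_h\|^2.
\end{equation}

Set $Y:=\|\na u\|^2+C_0M^2\|\na u_h\|^2$. Adding $C_0M^2$ times \eqref{horizontal} to \eqref{full} removes the last term of \eqref{full}. By the H\"older and Gagliardo-Nirenberg inequalities,
\[
\frac{\d Y}{\d t}+\|\na^2u\|^2\lec(1+M^2)\|\p_3u\|_{L^p}\|\na u\|_{L^\ell}^2\lec(1+M^2)\|\p_3u\|_{L^p}\|\na u\|^{2/q}\|\na^2u\|^{2/q'}.
\]
Young's inequality now gives $\frac{\d Y}{\d t}\lec(1+M^2)^q\|\p_3u\|_{L^p}^q\,Y$, and so $Y$ is bounded on $[t_0,T)$ by Gronwall's inequality.
\end{proof}

\end{document}
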